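\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Mt}{\widetilde{\calM}}
\newcommand{\Mh}{\widehat{\widetilde{\calM}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\ew}{\text{-everywhere}}
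\newcommand{\onto}{\mathrm{onto}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title{Colorings and the motivic Bertini theorem with Taylor conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bilu and Howe's motivic Bertini theorem with Taylor conditions, for coherent sheaves over any base variety in any characteristic, and with the original error term. We use $q$ colors to color the points at which a section violates the condition. For $q\geq 1$, erasing one color identifies the density of colored sections with a motivic Euler product, up to a small error. Both sides are polynomial in $q$, and the theorem is the case $q=0$. The argument needs neither the motivic inclusion-exclusion principle nor sheaves on configuration spaces.
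\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall where the theorem comes from and explain the idea of the new proof. The statements are in section \ref{subsec.results}. A reader who already knows them will find the heart of the argument in section \ref{subsec.proof}.

\subsection{Motivation}

\subsubsection{Bertini theorems and Euler products}
Poonen \cite{poonen} showed that, for a hypersurface of large degree over a finite field, suitable conditions on the Taylor expansions at different points are asymptotically independent. The probability that they all hold is therefore an Euler product. Vakil and Wood \cite{vw, vw-errata} proved a counterpart in the Grothendieck ring of varieties for the condition of smoothness. Bilu and Howe \cite{bh} extended this to general Taylor conditions, expressing the answer as one of Bilu's motivic Euler products \cite{bilu}.

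Both motivic proofs rest on an inclusion-exclusion formula. The sections that violate the condition somewhere are counted by an alternating sum of labeled configuration spaces, indexed by ordered partitions. Bilu and Howe expand the Euler product as a second sum of this kind and match the two term by term.

\subsubsection{Coloring the bad points}
We will not compute either sum. To see what replaces them, let $\Sigma$ be a random subset of a finite set $X$, containing the points $x$ independently with probabilities $p_x$. Color $\Sigma$ with $q\geq1$ colors. If we erase the points of the last color, what remains is an arbitrary subset of $\Sigma$ colored with $q-1$ colors, and no information is lost. Hence
\[ \bbE\big[\#\{\text{$q$-colorings of }\Sigma\}\big]=\sum_{c\subset X}\ \prod_{x\in c}(q-1)p_x=\prod_{x\in X}\big(1+(q-1)p_x\big). \]
Both sides are polynomials in $q$, so they also agree at $q=0$. Only the empty set can be colored with no colors, so the left side is then the probability that $\Sigma=\emptyset$.

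For finite sets this is a roundabout way to prove something obvious. Its advantage is that it works for varieties. The Euler product on the right has a direct geometric meaning when $q-1\geq0$, and so we never have to work out what it means to label a point by a negative class.

\subsection{Results}\label{subsec.results}

\subsubsection{Taylor conditions}
Let $f:X\to S$ be a map of varieties over a field $K$. A coherent sheaf $\calB$ on $X$ has a total space $\bbV(\calB)$, a piecewise vector bundle whose fiber at $x$ is the vector space $\calB|_x$ (see \ref{subsec.realization}). For $\calG$ coherent on $X$, let $\calP^r\calG$ be its coherent sheaf of $r$-principal parts relative to $S$ \cite[16.7]{ega4}. At a geometric point $x$ above $s$, its fiber is the stalk $(\calG|_{X_s})_x$ modulo $\frakm_x^{r+1}$. The Taylor map $f^*f_*\calG\to\calP^r\calG$ sends a section to its class in this quotient.

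An \emph{$r$-infinitesimal Taylor condition} on $\calG$ is a constructible set $T\subset\bbV(\calP^r\calG)$, and $T^c$ denotes its complement. For a space of sections $V$, we write $V^{T\ew}$ for the set of sections all of whose Taylor expansions lie in $T$.

\begin{definition}\label{def.admissible}
A constructible set $Z\subset\bbV(\calB)$ is \emph{$M$-admissible} if there is a constructible $E\subset X$, with at most $M$ points in each geometric fiber of $f$, such that for every $j$ the part of $Z$ above
\[ \{x\in X\setminus E \;:\; \dim\calB|_x=j\} \]
has relative dimension less than $j$ over $S$.
\end{definition}

\begin{remark}
This covers both notions of admissibility in \cite{bh}.\footnote{Numbered references to \cite{bh} follow the arXiv version of October 2019.} For a vector bundle on $\bbP^n$, it says that $Z$ has codimension at least $n+1$ away from at most $M$ fibers, which is the definition in the introduction of \cite{bh}. The general definition \cite[Definition 9.2.6]{bh} asks for a piecewise isomorphism $X'\to X\setminus E$ with
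\[ \dim Z_x\leq\dim\calB|_x-\dim_xX'_{f(x)}-1\qquad\text{for all }x\in X'. \]
This implies ours. Indeed, the points where $X'_s$ has local dimension $e$ form a set of dimension at most $e$, and above those with $\dim\calB|_x=j$ the fibers of $Z$ have dimension at most $j-e-1$.
\end{remark}

\subsubsection{The theorems}
We prove Theorems A and B of \cite{bh}. The completed Grothendieck ring $\Mh_S$, its dimension filtration $\Fil$, and motivic Euler products are recalled in sections \ref{sec.ring} and \ref{sec.euler}. In characteristic zero, $\Mh_S$ is the usual completion $\widehat{\calM}_S$. The convergence of the products is part of what we prove.

\begin{maintheorem}[Bilu--Howe]\label{thm.A}
Let $n,d,r,M\geq0$, let $V_d=\Gamma(\bbP^n_\bbC,\calO(d))$, and let $T$ be an $r$-infinitesimal Taylor condition on $\calO(d)$ whose complement is $M$-admissible. Then, in $\widehat{\calM}_\bbC$,
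\[ \frac{[V_d^{T\ew}]}{[V_d]}\equiv\left.\prod_{x\in\bbP^n}\left(1-\frac{[T^c]_x}{[\bbV(\calP^r\calO(d))]_x}\,t\right)\right|_{t=1} \mod \Fil_{M-\floor{\frac{d}{r+1}}}. \]
\end{maintheorem}

\begin{maintheorem}[Bilu--Howe]\label{thm.B}
Let $f:X\to S$ be a map of varieties over any field, $\calL$ a relatively ample line bundle, $\calF$ a coherent sheaf on $X$, and $r,M\geq0$. Put $\calF(d)=\calF\otimes\calL^d$. There are constants $\epsilon>0$ and $N$ with the following property. Let $d\geq0$ be such that $f_*\calF(d)$ is coherent (this is automatic for $f$ proper), and put $V_d=\bbV(f_*\calF(d))$. For every $r$-infinitesimal Taylor condition $T$ on $\calF(d)$ whose complement is $M$-admissible, we have in $\Mh_S$
\[ \frac{[V_d^{T\ew}]}{[V_d]}\equiv\left.\prod_{x\in X/S}\left(1-\frac{[T^c]_x}{[\bbV(\calP^r\calF(d))]_x}\,t\right)\right|_{t=1} \mod \Fil_{N-\floor{\epsilon d}}. \]
\end{maintheorem}

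\begin{remark}
The coherence of $f_*\calF(d)$ is what makes the left side meaningful. The display in \cite[Theorem B]{bh} omits $t$ and names the ring over $X$ instead of $S$; we have corrected these misprints following \cite[Theorem 9.3.1]{bh}. We obtain the same rate $\epsilon=1/(A(r+1))$, where $\calL^A$ is very ample on the fibers (see \ref{subsec.deduction}). Both theorems are deduced from Theorem \ref{thm.main}, which allows any sufficiently generating space of sections and so also contains \cite[Theorems 9.2.1 and 9.3.1]{bh}.
\end{remark}

\subsection{Relation to earlier work}

\subsubsection{What is simplified}
Our argument makes two substitutions in the proof of \cite{bh}.
\begin{enumerate}
\item One bijection, followed by extrapolation of a polynomial, replaces the expansion over ordered partitions \cite[Proposition 6.3.1]{bh}, motivic inclusion-exclusion \cite[\S7]{bh}, and the theory of strongly independent families \cite[\S8]{bh}. A single error set appears, in place of one for each partition.
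\item Gaussian elimination (Lemma \ref{lem.affine}) replaces the descent of sheaves to configuration spaces, the comparison with their total spaces, and the multi-point Taylor maps \cite[\S\S3.4, 4.4, 5.3, 5.5]{bh}. All sets and maps can then be described on geometric points.
\end{enumerate}
We use no result of \cite{bh}, and from the theory of motivic Euler products we use only the definition.

\subsubsection{What is borrowed}
Marking finitely many bad points, and discarding by a dimension count the sections that have too many, is the strategy of \cite{vw} and \cite{bh}. Lemma \ref{lem.interpolation} is the standard interpolation argument, as in \cite[\S5.4]{bh}.

The closest relative of our proof that we know is the second proof of inclusion-exclusion in \cite[\S7.4]{bh}, which shows that $(1-t)^{[\Sigma]}$ vanishes at $t=1$ for a nonempty finite variety $\Sigma$ by pairing off partitions. Das and Howe \cite{dh} later derived motivic inclusion-exclusion from the contractibility of nerves of partially ordered schemes. In our proof the cancellation of signs is confined to the binomial theorem.

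Sorting colorings by the set of colors used, and evaluating the resulting polynomial outside its natural range, is familiar from chromatic polynomials \cite{birkhoff, stanley}. Passing from positive to negative labels by polynomiality is also an idea from the theory of virtual species \cite{joyal, yeh}. We are not aware of an earlier use of this device for Bertini theorems.

\subsection{Outline}
Section \ref{sec.ring} fixes notation and computes the class of a family of affine subspaces. Section \ref{sec.euler} recalls the definition of motivic Euler products. Section \ref{sec.colorings} contains the coloring argument, and section \ref{sec.taylor} applies it to Taylor expansions.

\section{The Grothendieck ring of varieties}\label{sec.ring}

\subsection{Conventions}
Varieties are reduced, separated and of finite type over $K$. From now on, a \emph{point} is a $\Kbar$-point, for a fixed algebraic closure $\Kbar$.

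Let $\calM_S=K_0(\Var/S)[\bbL^{-1}]$. Its quotient $\Mt_S$ is obtained by setting $[Y]=[Y']$ whenever there is an $S$-morphism $Y\to Y'$ that is bijective on points, or equivalently radicial and surjective. In characteristic zero such a morphism is a piecewise isomorphism \cite[Chapter 2, Proposition 1.4.11]{cns}, so $\Mt_S=\calM_S$.

Put $\dim_{/S}Y=\max_s\dim Y_s$, with $\dim\emptyset=-\infty$. The subgroup $\Fil_k\subset\Mt_S$ is generated by the classes $[Y]\bbL^{-j}$ with $\dim_{/S}Y\leq j+k$. We write $\Mh_S$ for the completion, and again $\Fil_k$ for the closure of $\Fil_k$ in it.

\subsection{Constructible sets}
A constructible subset $Y$ of an $S$-variety has a class $[Y]$, the sum of the classes of its strata. For a constructible function $b:Y\to\bbZ$ we put
\[ \int_Y\bbL^{-b}=\sum_j[b^{-1}(j)]\,\bbL^{-j}. \]
By Chevalley's theorem, a set defined from constructible sets by Boolean operations and quantifiers over points is constructible. Every set and graph below is of this form. Suppose $\rho:Y\to Y'$ is a map over $S$ with constructible graph. Stratifying the graph and projecting it to both factors shows that $[Y]=[Y']$ in $\Mt_S$ if $\rho$ is bijective, and that $\dim Y'_s\leq\dim Y_s$ for all $s$ if $\rho$ is surjective.

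\subsection{Families of affine subspaces}\label{subsec.realization}
Let $\calA$ be a coherent sheaf on $S$. Choose a finite stratification $S=\bigsqcup S_i$ such that $\calA|_{S_i}$ is free, say of rank $n_i$, and put
\[ V=\bbV(\calA)=\bigsqcup_i S_i\times\bbA^{n_i}. \]
The points of $V$ above $s$ are the vectors of $\calA|_s$. The constructible subsets of $V$ and their classes do not depend on the choices. A map of sheaves is given by matrices on a fine enough stratification, so it induces a map with constructible graph.

The class $[V]$ is invertible, and $[Y]/[V]=\sum_i[Y|_{S_i}]\bbL^{-n_i}$. In particular,
\begin{equation}\label{eq.small}
\dim Y_s\leq\dim V_s+k\ \text{ for all }s\quad\Longrightarrow\quad [Y]/[V]\in\Fil_k.
\end{equation}

\begin{lemma}\label{lem.affine}
Let $I\subset Y\times_SV$ be constructible. Suppose that for each point $y$ of $Y$, above $s$ say, the fiber $I_y$ is a nonempty affine subspace of $V_s$ of codimension $b(y)$. Then $[I]=[V]\int_Y\bbL^{-b}$ in $\Mt_S$.
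\end{lemma}

\begin{proof}
Both sides are additive in $Y$, so we may assume that $V=S\times\bbA^n$ and that $b$ is constant. For a set $J$ of $n-b$ coordinates, let $Y_J$ be the constructible set of those $y$ for which the projection $I_y\to\bbA^J$ is bijective. By Gaussian elimination the $Y_J$ cover $Y$, so by additivity again we may assume $Y=Y_J$. The projection $I\to Y\times\bbA^J$ is then bijective, and $[I]=[Y]\bbL^{n-b}$.
\end{proof}

\section{Motivic Euler products}\label{sec.euler}

\subsection{Definition}
Let $X\to S$ be quasi-projective. For $Y$ quasi-projective over $X$, the points of the relative symmetric power $\Sym^k_{/S}Y$ are the multisets of $k$ points in a fiber $Y_s$. The open subset $C^k_{X/S}(Y)$ consists of the $k$-element sets that map injectively to $X$. For $k=0$ both spaces are $S$. The relation $y\in c$ between points and multisets is constructible, since it is an image of the $k$-fold fiber power of $Y$.

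The group $R=\prod_{k\geq0}\Mt_{\Sym^k_{/S}X}$ is a commutative ring under exterior product followed by union of multisets. Bilu's definition \cite[Lemmas 3.5.1.2 and 3.7.0.2]{bilu} uses the unique group homomorphism
\[ \Sym:(\calM_X,+)\to(R^\times,\,\cdot\,)\quad\text{with}\quad \Sym\big([Y]\bbL^{-j}\big)=\big([\Sym^k_{/S}Y]\,\bbL^{-jk}\big)_{k\geq0} \]
for all quasi-projective $Y$ and all $j\in\bbZ$. For $a\in\calM_X$, let $e_k(a)\in\Mt_S$ be obtained by restricting the $k$th component of $\Sym(a)$ to $C^k_{X/S}(X)$ and then remembering only the map to $S$. By definition,
\[ \prod_{x\in X/S}(1+a_xt)=\sum_{k\geq0}e_k(a)\,t^k. \]
Its value at $t=1$ is $\sum_ke_k(a)$, when this converges in $\Mh_S$.

\subsection{Polynomiality}
A function $P$ from $\bbZ_{\geq0}$ to an abelian group is \emph{polynomial} if it is killed by a power of the operator $(\Delta P)(q)=P(q+1)-P(q)$. By Pascal's rule, finite sums of the form $\sum_j\binom qj g_j$ or $\sum_j\binom{q-1}{j}g_j$ are polynomial.

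\begin{lemma}\label{lem.extrapolation}
If $P$ is polynomial and $P(q)$ lies in a subgroup $H$ for all $q\geq1$, then $P(0)\in H$.
\end{lemma}

\begin{proof}
If $\Delta^nP=0$, then $P(0)=\sum_{q=1}^n(-1)^{q-1}\binom nqP(q)$.
\end{proof}

No division is involved, so torsion in the group causes no difficulty.

\begin{lemma}\label{lem.euler}
Let $k\geq0$.
\begin{enumerate}
\item For any $a\in\calM_X$, the function $q\mapsto e_k((q-1)a)$ is polynomial.
\item Let $Y$ be quasi-projective over $X$, let $b:Y\to\bbZ$ be locally constant, and let $a=\sum_j[b^{-1}(j)]\bbL^{-j}\in\calM_X$. Put $b(c)=\sum_{y\in c}b(y)$. Then
\[ e_k(a)=\int_{C^k_{X/S}(Y)}\bbL^{-b}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\Sym(a)=1+u$, where $u$ vanishes in degree $0$. Then
\[ \Sym((q-1)a)=(1+u)^{q-1}=\sum_{j\geq0}\binom{q-1}{j}u^j \]
for all $q\geq0$, and only the terms with $j\leq k$ contribute in degree $k$.

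(2) Put $Y_j=b^{-1}(j)$. The $k$th component of $\Sym(a)=\prod_j\Sym([Y_j]\bbL^{-j})$ is
\[ \sum_{\sum k_j=k}\Big[\prod_j\Sym^{k_j}_{/S}Y_j\Big]\,\bbL^{-\sum jk_j}, \]
with products of varieties taken over $S$. The varieties in this sum partition $\Sym^k_{/S}Y$ according to the number $k_j$ of points in each $Y_j$, and on each of them $\sum jk_j=b(c)$. Now restrict to $C^k_{X/S}(X)$.
\end{proof}

\section{Colorings}\label{sec.colorings}

\subsection{The problem}
Let $f:X\to S$ be quasi-projective, let $\calA$ and $\calB$ be coherent sheaves on $S$ and $X$ respectively, and let $\phi:f^*\calA\to\calB$ be a map. Put $V=\bbV(\calA)$. A point $v\in V_s$ has a value $v(x)\in\calB|_x$ at each $x\in X_s$. We call $\phi$ \emph{$m$-generating} if, for every $s$ and all distinct $x_1,\dots,x_k\in X_s$ with $k\leq m$, the linear map
\[ V_s\to\bigoplus_{i=1}^k\calB|_{x_i},\qquad v\mapsto(v(x_i))_i \]
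is surjective.

Fix a constructible set $Z\subset\bbV(\calB)$ of \emph{bad values}. For $v\in V_s$ let
\[ \Sigma(v)=\{v(x):x\in X_s\}\cap Z. \]
This set may be infinite. Its points lie above distinct points of $X$. Put
\[ U=\{v\in V:\Sigma(v)=\emptyset\},\qquad p=[Z]/[\bbV(\calB)]\in\calM_X. \]

\begin{theorem}\label{thm.main}
Let $m,M\geq0$. If $\phi$ is $m$-generating and $Z$ is $M$-admissible, then $e_k(-p)\in\Fil_{M-k}$ for all $k$, and in $\Mh_S$
\[ \frac{[U]}{[V]}\equiv\left.\prod_{x\in X/S}(1-p_xt)\right|_{t=1}\mod\Fil_{M-m}. \]
\end{theorem}

We assume these hypotheses for the rest of the section.

\subsection{Sections with marked bad values}
For $z\in Z$ above $x$, put $b(z)=\dim\calB|_x$. Replace $Z$ by a disjoint union of affine strata on which $b$ is constant. This changes neither points, nor classes, nor dimensions. For $q,k\geq0$ let
\[ C^k(q)=C^k_{X/S}\big(Z\times\{1,\dots,q\}\big). \]
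A point of $C^k(q)$ is a pair $(c,\chi)$. Here $c$ is a set of $k$ bad values above distinct points of some $X_s$, and $\chi:c\to\{1,\dots,q\}$ is a coloring. Put $b(c)=\sum_{z\in c}b(z)$. Since $p=\sum_j[b^{-1}(j)]\bbL^{-j}$, Lemma \ref{lem.euler}(2) gives
\begin{equation}\label{eq.coefficient}
e_k(qp)=\int_{C^k(q)}\bbL^{-b}.
\end{equation}
We compare this with the set
\[ I_k(q)=\{(c,\chi,v)\in C^k(q)\times_SV \;:\; c\subset\Sigma(v)\}. \]

\begin{lemma}\label{lem.marked}
Let $q,k\geq0$.
\begin{enumerate}
\item We have $e_k(qp)\in\Fil_{M-k}$.
\item If $k\leq m$, then $[I_k(q)]=[V]\,e_k(qp)$, and $\dim I_k(q)_s\leq\dim V_s+M-k$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $Z\times\{1,\dots,q\}$ into pieces according to the value of $b$, and according to whether the point lies above the set $E$ of Definition \ref{def.admissible}. A piece with $b=i$ has relative dimension at most $i$ if it lies above $E$, and at most $i-1$ otherwise. A configuration has at most $M$ points above $E$. So the locus $b(c)=j$ in $C^k(q)$ is covered by the images of finitely many $k$-fold fiber products of pieces, whose values of $b$ sum to $j$, and at least $k-M$ of which lie away from $E$. Therefore
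\begin{equation}\label{eq.dimension}
\dim_{/S}\{(c,\chi)\in C^k(q):b(c)=j\}\leq j+M-k.
\end{equation}
With \eqref{eq.coefficient}, this proves (1).

Now let $k\leq m$, and let $c=\{z_1,\dots,z_k\}$ lie above $x_1,\dots,x_k$. The fiber of $I_k(q)$ over $(c,\chi)$ is defined by the equations $v(x_i)=z_i$. Since $\phi$ is $m$-generating, it is a nonempty affine subspace of $V_s$ of codimension $b(c)$. The formula for the class follows from Lemma \ref{lem.affine} and \eqref{eq.coefficient}, and the dimension bound follows from \eqref{eq.dimension}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}\label{subsec.proof}
The function $q\mapsto e_k((q-1)p)$ is polynomial, and by Lemma \ref{lem.marked}(1) its values at $q\geq1$ lie in $\Fil_{M-k}$. Lemma \ref{lem.extrapolation} gives $e_k(-p)\in\Fil_{M-k}$. Thus the Euler product converges at $t=1$, and it remains to show that
\begin{equation}\label{eq.goal}
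\frac{[U]}{[V]}\equiv\sum_{k<m}e_k(-p)\mod\Fil_{M-m}.
\end{equation}
For $m=0$ this follows from \eqref{eq.small}, so let $m\geq1$. For $q\geq0$ put
\[ I(q)=\bigsqcup_{k<m}I_k(q),\qquad W(q)=\{(c,\chi,v)\in I(q) \;:\; c=\Sigma(v)\}. \]
A point of $W(q)$ is a section with fewer than $m$ bad values, together with a $q$-coloring of all of them. In particular,
\[ W(0)=U. \]

\subsubsection{Sorting by the colors used}
Let $W^{\onto}(j)\subset W(j)$ be the subset on which $\chi$ is surjective. It is empty for $j\geq m$. The part of $W(q)$ on which $\chi$ has a given image of size $j$ is identified with $W^{\onto}(j)$ by renaming the colors. Hence
\[ [W(q)]=\sum_{j<m}\binom qj\,[W^{\onto}(j)]\qquad\text{for all }q\geq0, \]
and $q\mapsto[W(q)]$ is polynomial.

\subsubsection{Erasing a color}
Let $q\geq1$, and let $\rho$ be the operation that deletes from $(c,\chi,v)$ the points of color $q$. Split $I(q-1)=I'\sqcup I''$, where $I'$ is defined by $\#\Sigma(v)<m$ and $I''$ by $\#\Sigma(v)\geq m$.

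The map $\rho:W(q)\to I'$ is a bijection: its inverse gives the color $q$ to every unmarked point of $\Sigma(v)$. Moreover $I''\subset\rho(I_m(q))$, because for a point of $I''$ we can enlarge $c$ to an $m$-element subset of $\Sigma(v)$ and give the new points the color $q$. By Lemma \ref{lem.marked}(2) and \eqref{eq.small}, it follows that $[I'']/[V]\in\Fil_{M-m}$. Using Lemma \ref{lem.marked}(2) once more, we obtain
\begin{equation}\label{eq.colored}
\frac{[W(q)]}{[V]}\equiv\frac{[I(q-1)]}{[V]}=\sum_{k<m}e_k((q-1)p)\mod\Fil_{M-m}.
\end{equation}

\subsubsection{Setting $q=0$}
The two ends of \eqref{eq.colored} are polynomial functions of $q\geq0$, and they are congruent for all $q\geq1$. By Lemma \ref{lem.extrapolation} they are congruent at $q=0$. This is \eqref{eq.goal}. \qed

\begin{example}
The class of the colorings of a finite variety need not be a power of $q$. Over $\bbR$, a pair of conjugate points has $q$ constant colorings, which are real, and $\binom q2$ conjugate pairs of other colorings. The class is $q+\binom q2[\Spec\bbC]$. The proof never needs such formulas. It needs only that they are polynomial in $q$.
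\end{example}

\section{Taylor conditions}\label{sec.taylor}

To apply Theorem \ref{thm.main} to the Taylor map, we need to know at how many points the Taylor expansions of a section can be prescribed.

\subsection{Interpolation}

\begin{lemma}\label{lem.interpolation}
Let $Y\subset\bbP^n_{\Kbar}$ be a locally closed subscheme, and let $\calG$ be a coherent sheaf on $Y$ generated by a set $G$ of global sections. Let $x_1,\dots,x_k\in Y$ be distinct, and let $e\geq k(r+1)-1$. Then the products $Pg$, with $P$ a form of degree $e$ and $g\in G$, span
\[ \bigoplus_{i=1}^k\calG(e)_{x_i}/\frakm_{x_i}^{r+1}\calG(e)_{x_i}. \]
\end{lemma}

\begin{proof}
Fix $i$. Choose a linear form $\ell$ that does not vanish at $x_i$, and for $j\neq i$ a linear form $\ell_j$ that vanishes at $x_j$ but not at $x_i$. The form
\[ h=\ell^{\,e+1-k(r+1)}\prod_{j\neq i}\ell_j^{\,r+1} \]
has degree $e-r$ and does not vanish at $x_i$. As $Q$ runs over the forms of degree $r$, the functions $Q/\ell^r$ span $\calO_{Y,x_i}/\frakm_{x_i}^{r+1}$. So the sections $hQg$ span the $i$th summand, and they vanish in all the others.
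\end{proof}

\subsection{Proofs of the main theorems}\label{subsec.deduction}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Cover $S$ by finitely many affine opens $S_\alpha$, and put $X_\alpha=f^{-1}(S_\alpha)$. Since $\calL$ is ample on each $X_\alpha$, there are $A\geq1$ and $D\geq0$ such that, for all $\alpha$ (see \cite[II.7]{hartshorne}):
\begin{enumerate}
\item $\calL^A|_{X_\alpha}$ is the pullback of $\calO(1)$ under an immersion $X_\alpha\to\bbP^{n_\alpha}_{S_\alpha}$;
\item $\calF(d)|_{X_\alpha}$ is globally generated for every $d\geq D$.
\end{enumerate}
Put $\epsilon=1/(A(r+1))$ and $m=\max(0,\floor{\epsilon(d-D)})$. We claim that the Taylor map $f^*f_*\calF(d)\to\calP^r\calF(d)$ is $m$-generating.

For $m=0$ there is nothing to prove. Otherwise put $e=m(r+1)-1$, so that $d-Ae\geq D$. For $s\in S_\alpha$, apply Lemma \ref{lem.interpolation} to the scheme-theoretic fiber $Y=X_s$ and the sheaf $\calG=\calF(d-Ae)|_{X_s}$, with $G$ the set of restrictions of sections over $X_\alpha$. Each product $Pg$ is a $\Kbar$-linear combination of restrictions of sections of $\calF(d)$ over $X_\alpha$, so it comes from $(f_*\calF(d))|_s$. This proves the claim.

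Now apply Theorem \ref{thm.main} with $\calA=f_*\calF(d)$, $\calB=\calP^r\calF(d)$ and $Z=T^c$, so that $U=V_d^{T\ew}$. Since $m\geq\floor{\epsilon d}-\lceil\epsilon D\rceil$, the theorem holds with $N=M+\lceil\epsilon D\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
For $X=\bbP^n_\bbC$, $\calF=\calO$ and $\calL=\calO(1)$, we may take $A=1$ and $D=0$ above. Then $\epsilon=1/(r+1)$ and $N=M$.
\end{proof}

\begin{remark}
When $f$ is proper, the same $\epsilon$ works if $\calL^A$ is only assumed very ample on each fiber. Stratify $S$ so that the restriction of $\calF$ is flat over each stratum. For large $d$, Serre vanishing shows that sections of $\calF(d)$ above a stratum lift locally on $S$. Serre vanishing and base change also show that sections on a fiber lift locally on its stratum \cite[III.5, III.12]{hartshorne}. After increasing $D$, the map
\[ (f_*\calF(d))|_s\to\Gamma(X_s,\calF(d)|_{X_s}) \]
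is therefore surjective for all $s$ and all $d\geq D$. We can then apply Lemma \ref{lem.interpolation} to each fiber in its own projective embedding.
\end{remark}

\end{document}
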